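\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\begin{document}

\title{Flat Models of Commutative Rings over the Natural Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flat model of a commutative ring $R$ is a flat algebra $P$ over the semiring $\N$ with $P\otimes_\N\Z\cong R$. It is shown that a non-zero ring in which some integer greater than $1$ is invertible has a flat model if and only if it is torsion-free and has a real point or a transcendental element. Every torsion-free ring with two algebraically independent elements has a flat model. For arithmetic curves a further obstruction appears. Let $R$ be a normal domain, finite over $\Z[x]$, whose places at infinity are disjoint. Then $R$ has a flat model if and only if its field of fractions is formally real or the residue field of some place at infinity contains a formally real subfield other than $\Q$. In particular, $\Z[i][x]$ and $\Z[x,y]/(x^2+y^2+1)$ have no flat model, although each acquires one when any prime is inverted.
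\end{abstract}

\section{Introduction}

Flatness, descent and schemes make sense over any commutative semiring (see \cite{TV}, \cite{B}). Borger \cite{B} proposed to look for models over $\N$ of the objects of algebraic geometry over $\Z$, in the way that one looks for integral models of varieties over $\Q$, and this program is continued in \cite{BJ}. Without a flatness condition every ring is a model of itself. So the first problem is to decide which rings $R$ have the form $P\otimes_\N\Z$ with $P$ a \emph{flat} $\N$-algebra. We call such a $P$ a \textit{flat model} of $R$. Equivalently, one asks when $R$ has a ring order that makes its additive group a dimension group. This existence problem is the theme of this paper.

The earlier results known to us concern subrings of $\RR$, finite algebras and fields. The non-negative elements of a subring of $\RR$ form a flat model (see Theorem 2 in \cite{S}). Zelich (Proposition 1.1.6 in \cite{Z}) proved that a non-zero finite reduced flat $\RR_+$-algebra has a real point. Real points are not needed in general: He \cite{He} and Bao and Zhang \cite{BZ} recently constructed lattice orders on the field $\mathbb{C}$, and the positive cone of such an order is a flat model. Directed orders on non-real fields had been constructed earlier from valuations (see \cite{SY}), and our existence proof adapts that idea.

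We first solve the problem for all rings in which some integer greater than $1$ is invertible, with no finiteness assumption (Theorem \ref{invertible}). Such a ring has a flat model exactly when it is torsion-free and has a real point or a transcendental element. Without inverting anything, we show that two algebraically independent elements in a torsion-free ring always suffice (Theorem \ref{two}). This settles the problem for all finitely generated normal domains of characteristic zero other than arithmetic curves (Corollary \ref{normal}).

One might expect one transcendental element to suffice over $\Z$ as well. Our main result (Theorem \ref{main}) shows that it does not. It gives a necessary and sufficient condition for normal curves that are finite over $\Z[x]$ and have disjoint places at infinity, in particular for those with a single place at infinity. For a curve without real points, the answer depends on the subfields of the residue fields at infinity. As an application, we determine when a polynomial ring over a ring of algebraic integers has a flat model (Corollary \ref{poly}). It also follows that the existence of a flat model is not a local property over $\mathrm{Spec}\,\Z$.

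We do not obtain a criterion for all rings. Curves whose places at infinity meet are only partly covered (see Example \ref{open}), and so are rings whose only real points take values in $\Z$. We also make no claim that our models are finitely presented, so the results do not address Question 1.1.8 of \cite{Z}.

\section{Preliminaries}

For modules over semirings we refer to \cite{B} and \cite{BJ}, for commutative algebra to \cite{Mat}, and for function fields to \cite{St}. All rings are commutative with identity. We write $R_\Q=R\otimes\Q$, and $\Q_+$ denotes the set of non-negative rationals. A \textit{real point} of $R$ is a ring homomorphism $R\to\RR$. An element of a torsion-free ring $R$ is \textit{transcendental} if it satisfies no non-zero polynomial over $\Z$. Algebraic independence is defined similarly.

Let $P$ be a submonoid of an abelian group $G$ with $P\cap-P=\{0\}$ and $P-P=G$, and write $a\leq b$ for $b-a\in P$. Then $G$ is a \textit{dimension group} with positive cone $P$ if the following hold.

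(1) (Unperforation) If $\ell a\in P$ for an integer $\ell\geq1$, then $a\in P$.

(2) (Interpolation) If $x_i\leq y_j$ for $i,j\in\{1,2\}$, then there is a $z$ with $x_i\leq z\leq y_j$ for all $i,j$.

Every dimension group is torsion-free, and every totally ordered abelian group is a dimension group. We shall use the following two results.

\begin{theorem}
\label{flat}(\cite{K}, Section 3 of \cite{BJ}; \cite{G}, \cite{EHS}) For a commutative monoid $P$, the following are equivalent:

(a) $P$ is a flat $\N$-module;

(b) $P$ is the positive cone of a dimension group;

(c) whenever $\sum_i r_ip_i=\sum_i s_ip_i$ with $p_i\in P$ and $r_i,s_i\in\N$, there are finitely many $e_j\in P$ and $a_{ij}\in\N$ such that $p_i=\sum_j a_{ij}e_j$ for all $i$ and $\sum_i r_ia_{ij}=\sum_i s_ia_{ij}$ for all $j$.
\end{theorem}

Thus a flat model of $R$ is the same as a subsemiring $P\subseteq R$, containing $0$ and $1$, which is the positive cone of a dimension group structure on $R$.

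Let $\Sigma$ be a subsemiring of a $\Q$-algebra $H$ with $\Q_+\subseteq\Sigma$. Call $a\in H$ \textit{bounded} if $\ell\pm a\in\Sigma$ for some $\ell\in\N$. The bounded elements form a $\Q$-subalgebra, because
\[
2(\ell\ell'\pm ab)=(\ell+a)(\ell'\pm b)+(\ell-a)(\ell'\mp b).
\]

\begin{theorem}
\label{rep}(Representation theorem; see Theorem 5.4.4 in \cite{Ma}) If every element of $H$ is bounded and $-1\notin\Sigma$, then there is a ring homomorphism $H\to\RR$ that is non-negative on $\Sigma$.
\end{theorem}

Passing from an ordered ring to a ring of bounded fractions, as we do below, is a familiar device in this subject (see, e.g., \cite{Ha}).

\section{Existence of Flat Models}

In this section we give two constructions, one from a real point and one from a valuation. We then show that an algebraic ring needs a real point. Together these facts decide the problem for rings in which an integer greater than $1$ is invertible.

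\begin{proposition}
\label{real}(a) A domain with a formally real field of fractions has a flat model.

(b) If $R$ is torsion-free and has a real point $\varphi$ with $\varphi(R)\neq\Z$, then $R$ has a flat model.
\end{proposition}

\begin{proof}
(a) Restrict a total order of the field of fractions.

(b) Let $P=\{0\}\cup\{f:\varphi(f)>0\}$. Only interpolation needs comment. Suppose $x_i\leq y_j$ for all $i,j$. If some $x_i$ equals some $y_j$, take that element. Otherwise $\max_i\varphi(x_i)<\min_j\varphi(y_j)$. A subring of $\RR$ other than $\Z$ is dense, so some $\varphi(z)$ lies strictly between these two numbers.
\end{proof}

For the second construction, let $\varphi:R\to L$ be a homomorphism to a field of characteristic zero. Suppose $L$ has a non-archimedean absolute value that is trivial on $\Q$. Let $E$ be a subfield of its residue field, identified with a subfield of $\RR$, and let $T\in R$ satisfy $|\varphi(T)|>1$. For $n\geq1$, let $R_n$ be the group of all $f\in R$ such that $\varphi(f)/\varphi(T)^n$ has absolute value at most $1$ and has its residue in $E$. Denote this residue by $\chi_n(f)$.

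\begin{proposition}
\label{valuation}If $R$ is torsion-free and $\chi_1(R_1)$ is dense in $\RR$, then $R$ has a flat model.
\end{proposition}

\begin{proof}
Say that $f$ has \textit{level} $n\geq1$ if $f\in R_n$ and $\chi_n(f)>0$. Let $P$ consist of the elements having a level, together with the non-negative elements of $R\cap\Q$ (the intersection is taken in $R_\Q$). An element of level $n$ has $|\varphi(f)|=|\varphi(T)|^n$, so its level is unique.

It follows from the definitions that $P$ is a subsemiring, that $P\cap-P=\{0\}$, and that unperforation holds. For any $f\in R$, the element $f+T^n$ has level $n$ when $n$ is large. So $P-P=R$. Note also that $\chi_n(R_n)$ contains $\chi_1(R_1)$, as one sees on multiplying by $T^{n-1}$.

To prove interpolation, suppose $d_{ij}=y_j-x_i\in P$ for $i,j\in\{1,2\}$.

Case 1: Some $d_{ij}$, say $d_{11}$, is rational. Then $y_2-y_1=d_{12}-d_{11}$ is rational or has a level. So $y_1$ and $y_2$ are comparable, and we take the smaller one.

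Case 2: All the $d_{ij}$ have a level. We may assume that $d_{11}$ has the least level $n$. Put $c_{ij}=\chi_n(d_{ij})$ if $d_{ij}$ has level $n$, and $c_{ij}=\infty$ otherwise. If $c_{12}$ and $c_{21}$ are finite, then $d_{22}=d_{12}+d_{21}-d_{11}$ has level $n$, and so $c_{12}+c_{21}>c_{11}$. Hence, in every case, there is a $u\in R_n$ with
\[
\max(0,c_{11}-c_{21})<\chi_n(u)<\min(c_{11},c_{12}).
\]
Let $z=x_1+u$. The four differences $z-x_1=u$, $z-x_2=d_{21}-d_{11}+u$, $y_1-z=d_{11}-u$ and $y_2-z=d_{12}-u$ all have a level, as desired.
\end{proof}

We shall use the fact that a non-archimedean absolute value extends to every extension field. One takes the Gauss extension along a transcendence basis and then extends to an algebraic extension.

\begin{theorem}
\label{two}A torsion-free ring containing two algebraically independent elements has a flat model.
\end{theorem}

\begin{proof}
Let $T,U\in R$ be algebraically independent. Choose a prime ideal $\mathfrak{p}$ of $R$ with $\mathfrak{p}\cap\Z[T,U]=0$, and let $L$ be the field of fractions of $R/\mathfrak{p}$. Total degree defines an absolute value on $\Q(T,U)$, which we extend to $L$. The residue of $U/T$ is transcendental over $\Q$. Let $E$ be the field it generates, embedded in $\RR$ by sending it to $\pi$. Then $\chi_1(aT+bU)=a+b\pi$ for $a,b\in\Z$, and Proposition \ref{valuation} applies.
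\end{proof}

The next proposition is an analogue, for arbitrary algebraic rings, of the result of Zelich quoted in the Introduction.

\begin{proposition}
\label{algebraic}If a non-zero ring $R$ has a flat model and has no transcendental element, then $R$ has a real point.
\end{proposition}

\begin{proof}
Let $P$ be a flat model, and let $B$ be the subalgebra of $R_\Q$ generated by finitely many elements $q_0=1,q_1,\dots,q_r$ of $P$. Then $B$ is finite-dimensional. Put $p=\sum_j q_j$. Let $H$ be the subalgebra of $B[1/p]$ generated by the $q_j/p$, and let $\Sigma$ be the subsemiring generated by these elements and $\Q_+$. Since $\sum_j q_j/p=1$, every element of $H$ is bounded.

If $-1\in\Sigma$, then $p^\ell+f=0$ for some $\ell$ and some $f\in\Q_+P$. As $p^\ell\in1+P$, this gives $-1\in\Q_+P$, which is impossible. So $H$ has a real point, by Theorem \ref{rep}. Now $1/p\in H$ is a unit of the finite-dimensional algebra $B[1/p]$, so its inverse is a polynomial in it. Hence $H=B[1/p]$, and $B$ has a real point.

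The algebras $B$ form a directed family with union $R_\Q$, and their sets of real points are finite and non-empty. The inverse limit of these sets is therefore non-empty.
\end{proof}

\begin{theorem}
\label{invertible}Let $R$ be a non-zero ring in which some integer $\ell>1$ is invertible. Then the following are equivalent:

(a) $R$ has a flat model;

(b) $R$ is torsion-free and has a real point or a transcendental element.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). This is Proposition \ref{algebraic}.

(b) $\Rightarrow$ (a). The image of a real point contains $1/\ell$, so in that case Proposition \ref{real}(b) applies. Suppose $T\in R$ is transcendental. Choose a prime ideal $\mathfrak{p}$ with $\mathfrak{p}\cap\Z[T]=0$, and extend the degree absolute value of $\Q(T)$ to the field of fractions of $R/\mathfrak{p}$. With $E=\Q$, we have $\chi_1(R_1)\supseteq\Z[1/\ell]$. Now use Proposition \ref{valuation}.
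\end{proof}

\begin{corollary}
\label{normal}Let $R$ be a domain of characteristic zero with field of fractions $F$. If $F$ has transcendence degree at least $2$, then $R$ has a flat model. If $F$ is algebraic over $\Q$, then $R$ has a flat model if and only if $F$ embeds in $\RR$.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{two}. In the algebraic case $R_\Q=F$, and the statement follows from Propositions \ref{real}(a) and \ref{algebraic}.
\end{proof}

\section{Arithmetic Curves and Their Places at Infinity}

We turn to transcendence degree one. By an \textit{arithmetic curve} we mean a finitely generated domain $R\supseteq\Z$ such that $R_\Q$ is a Dedekind domain and not a field. Its field of fractions $F$ is a function field in one variable over $\Q$. For a place $v$ of $F/\Q$, we write $\OO_v$ for the valuation ring, $k_v$ for the residue field, and $f(v)\in k_v$ for the value of $f\in\OO_v$. The finitely many places with $R\nsubseteq\OO_v$ are the \textit{places at infinity}. The ring $R_\Q$ consists of the functions that have no other poles.

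\begin{proposition}
\label{curves}Let $v$ be a place at infinity of an arithmetic curve $R$. Then $R$ has a flat model in each of the following cases:

(a) $k_v$ contains a formally real subfield $E\neq\Q$;

(b) some $h\in R\cap\OO_v$ has $h(v)\in\Q\setminus\Z$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{valuation} to the inclusion $R\subseteq F$ and the absolute value given by $v$. Let $T\in R$ have a pole at $v$.

(a) Embed $E$ in $\RR$. By the Riemann--Roch theorem, after replacing $T$ by a power, every element of $k_v$ has the form $(f/T)(v)$ with $f\in R_\Q$. So $\chi_1(R_1)$ spans $E$ over $\Q$. It has rank at least $2$, and is therefore dense.

(b) Take $E=\Q$. As $\chi_1(h^jT)=h(v)^j$, the group $\chi_1(R_1)$ contains the dense ring $\Z[h(v)]$.
\end{proof}

For the rest of this section and all of the next, $R$ is a normal domain that is finite over a polynomial subring $\Z[x]$. It is an arithmetic curve, and its places at infinity are the poles of $x$. Put $s=1/x$, and let $C$ be the integral closure of $\Z[s]$ in $F$. For a place $w$ at infinity, let $\qq_w=\{c\in C:c(w)=0\}$. We say that the places at infinity are \textbf{disjoint} if $\qq_v+\qq_w=C$ whenever $v\neq w$. This holds trivially if there is only one such place.

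The next lemma describes the leading coefficients of elements of $R$.

\begin{lemma}
\label{leading}Suppose the places at infinity are disjoint, and let $v$ be one of them.

(a) If $f\in R$ and $f/x^M\in\OO_v$, then $(f/x^M)(v)$ is an algebraic integer.

(b) There are positive integers $c$ and $c_0$ with the following property. For every $M>c$ and every algebraic integer $\beta\in k_v$, there is an $f\in R$ such that $(f/x^M)(v)=c_0\beta$ and $f/x^c\in\OO_w$ for all places $w\neq v$ at infinity.
\end{lemma}

\begin{proof}
The ring $C$ is normal and finite over $\Z[s]$. We have $C[1/s]=R[1/x]$, since both rings are the integral closure of $\Z[x,1/x]$ in $F$. By going down, the height one primes of $C$ containing $s$ lie over $s\Z[s]$, and so they are the $\qq_w$. Thus an element of $C[1/s]$ that is regular at all places at infinity belongs to $C$.

By disjointness, there are elements $\varepsilon\in C$ with $\varepsilon(v)=1$ that vanish to arbitrarily high order at the other places at infinity.

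(a) For a suitable such $\varepsilon$ we have $\varepsilon f/x^M\in C$. Its value at $v$ is integral over $\Z$, because $s(v)=0$.

(b) The image of $C$ in $k_v$ is an order, so it contains $c_0\beta$ for all algebraic integers $\beta\in k_v$, for some $c_0\geq1$. Let $r_1,\dots,r_d$ generate $R$ as a $\Z[x]$-module, and choose $c\geq1$ with all $r_i\in x^cC$. Separating the non-negative and the negative powers of $x$, we get
\[
R[1/x]=R+x^cC.
\]
Given $M$ and $\beta$, choose $\gamma\in C$ such that $\gamma(v)=c_0\beta$ and $x^M\gamma$ is regular at the other places at infinity. Write $x^M\gamma=f+x^c\gamma'$ with $f\in R$ and $\gamma'\in C$. Since $M>c$, this $f$ has the required properties.
\end{proof}

\section{An Arithmetic Obstruction}

The main theorem of this section shows that, when the places at infinity are disjoint, the conditions in Propositions \ref{real}(a) and \ref{curves}(a) are also necessary. The plan is as follows. A flat model singles out a place $v$ and filters $R$ by the degrees at $v$ of positive elements. Flatness and integrality prevent a non-zero element of the associated graded group from being small. On the other hand, the fact that $k_v\neq\Q$ produces nilpotent elements in the associated graded ring, and these have arbitrarily small multiples.

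Until Theorem \ref{main}, we make the following assumptions and aim at a contradiction:

\begin{itemize}
\item the places at infinity of $R$ are disjoint;
\item $F$ is not formally real;
\item for each place $w$ at infinity, $\Q$ is the only formally real subfield of $k_w$;
\item $P$ is a flat model of $R$.
\end{itemize}

Since $F$ embeds in $k_w((t))$, no residue field $k_w$ of any place $w$ is formally real.

\begin{lemma}
\label{place}There is a place $v$ at infinity such that, with $\deg=-\mathrm{ord}_v$, the following hold for all non-zero $f,q\in P$:

(a) $\deg(f+q)=\max(\deg f,\deg q)$;

(b) if $\deg f=\deg q$, then $(f/q)(v)$ is a positive rational number.
\end{lemma}

\begin{proof}
Let $\Sigma=\{f/q:f,q\in P,\ q\neq0\}$, and let $H\subseteq F$ be the ring of elements that are bounded with respect to $\Sigma$. As $-1\notin\Sigma$, Theorem \ref{rep} gives a homomorphism $\chi:H\to\RR$ that is non-negative on $H\cap\Sigma$. For non-zero $f,q\in P$, both $f/(f+q)$ and $q/(f+q)$ lie in $H\cap\Sigma$. Taking $q=1$, we see that $F$ is the field of fractions of $H$. Since $F$ is not formally real, $\ker\chi\neq0$.

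Choose a valuation ring of $F$ that contains $H$ and is centered on $\ker\chi$. It contains $\Q$ and is not $F$, so it is $\OO_v$ for a place $v$. The image of $H$ generates a subfield $E$ of $k_v$, which $\chi$ embeds in $\RR$.

Suppose $R\subseteq\OO_v$. For $f\in P$, the residue of $1/(1+f)$ is non-zero and lies in $E$, and so $f(v)\in E$. Then $R_\Q$ maps into $E$. But $R_\Q$ maps onto $k_v$, so $k_v$ is formally real, a contradiction. Hence $v$ is at infinity and $E=\Q$.

Thus $f/(f+q)$ and $q/(f+q)$ are regular at $v$, and their values are non-negative rationals with sum $1$. Both (a) and (b) follow.
\end{proof}

We fix this place $v$. For $n\in\Z$, let $P_n=\{f\in P:\deg f\leq n\}$, where $\deg0=-\infty$, and let $V_n$ be the $\Q$-span of $P_n$. The spaces $V_n$ increase with $n$, their union is $R_\Q$, and $V_nV_{n'}\subseteq V_{n+n'}$. Elements of $V_n$ have degree at most $n$, but the converse need not hold.

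Call $q$ a \textit{denominator of degree} $n$ if $q\in V_n$ and $\deg q=n$. Products of denominators are denominators. If a denominator $q$ of degree $n$ exists, then $P$ contains an element of degree $n$, and Lemma \ref{place}(b) shows that $(f/q)(v)\in\Q$ for all $f\in V_n$. Define
\[
\OO=\{f/q:f\in V_n\},\qquad I=\{f/q:f\in V_{n-1}\},
\]
where $n$ runs over $\Z$ and $q$ over the denominators of degree $n$. Then $\OO$ is a subring of $\OO_v$. It is local, with maximal ideal $\mm=\{a\in\OO:a(v)=0\}$ and residue field $\Q$, and $I$ is an ideal contained in $\mm$.

\begin{lemma}
\label{local}(a) $\OO$ is a one-dimensional noetherian domain with field of fractions $F$. The ideal $I$ is non-zero and principal, and $I\neq\mm$.

(b) There is a $T\in P$ that has a pole at every place at infinity and whose degree $e$ is a multiple of $\deg x$, and there are $T_1,\dots,T_r\in\Q_+P$ with $(T_j/T)(v)=1$, such that $\mm$ is generated by $I$ and the elements $T_j/T-1$.
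\end{lemma}

\begin{proof}
Write $x=x'-x''$ with $x',x''\in P$. For $\ell\geq1$ we have $x+\ell x''\in P$, and at each place at infinity this element fails to have a pole for at most one $\ell$. So there is a $T_0\in P$ with a pole at every place at infinity.

(a) For $f\in R$ and large $m$, both $f/T_0^m$ and $1/T_0^m$ lie in $\OO$. So $F$ is the field of fractions of $\OO$.

The degrees of the non-zero elements of $P$ generate a group $e_0\Z$ with $e_0>0$. Choose non-zero $q_1,q_2\in P$ with $\deg q_2-\deg q_1=e_0$, and put $t=q_1/q_2\in I$. Let $q$ be a denominator of degree $n$ and let $f\in V_{n-1}$. As $e_0$ divides $n$, we have $V_{n-1}=V_{n-e_0}$. Hence $f/(qt)=fq_2/(qq_1)\in\OO$. Thus $I=t\OO$.

Since $\Q[t]\subseteq\OO$ and $F$ is finite over $\Q(t)$, the Krull--Akizuki theorem (Theorem 11.7 in \cite{Mat}) shows that $\OO$ is noetherian of dimension one. If $\mm=I$, then $\OO$ is a discrete valuation ring of $F$ contained in $\OO_v$. Then $\OO=\OO_v$ and $k_v=\Q$, a contradiction.

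(b) Let $f/q\in\mm$, where $f\in V_n$ and $q$ is a denominator of degree $n$. Choose $q''\in P$ of degree $n$. Modulo $V_{n-1}$, we can write $f=\sum_i\alpha_iq_i'$ with $\alpha_i\in\Q$, $q_i'\in\Q_+P$ and $(q_i'/q'')(v)=1$. Evaluating at $v$ gives $\sum_i\alpha_i=0$. Hence
\[
f/q\equiv(q''/q)\sum_i\alpha_i(q_i'/q''-1)\pmod I.
\]
As $\OO$ is noetherian, $\mm$ is generated by $I$ and finitely many elements $q_j'/q_j''-1$ of this kind. For large $a$, the element $T_0^a\prod_jq_j''$ has a pole at every place at infinity. Let $T$ be a power of it whose degree is divisible by $\deg x$, and put $T_j=Tq_j'/q_j''$.
\end{proof}

\textbf{Notation}: We fix $T$, $e$ and the $T_j$ as in Lemma \ref{local}. For $m\geq0$, put $U_m=V_{me}$ and $U_m'=V_{me-1}$. Then $U_mU_l\subseteq U_{m+l}$ and $U_mU_l'\subseteq U_{m+l}'$. For $f\in U_m$, let $\chi_m(f)=(f/T^m)(v)\in\Q$, and let
\[
\|f\|_m=\inf\Big\{\sum_i|\alpha_i|\chi_m(q_i):\ f=\sum_i\alpha_iq_i,\ \alpha_i\in\Q,\ q_i\in P_{me}\Big\}.
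\]
This is a seminorm on $U_m$ that vanishes on $U_m'$. We have $\|ff'\|_{m+l}\leq\|f\|_m\|f'\|_l$, and $\|T\|_1$ and $\|T_j\|_1$ are at most $1$.

Let $\Delta$ be the divisor of poles of $T$, and let
\[
L_m=\{f\in F:\mathrm{div}f+m\Delta-v\geq0\}\cup\{0\}.
\]
Finally, let $g$ be the power of $x$ of degree $e$, and put $\theta=(T/g)(v)$. By Lemma \ref{leading}(a), $\theta$ is a non-zero algebraic integer. Let $\kappa_m$ be the largest positive integer such that $\theta^m/\kappa_m$ is an algebraic integer. Then, for $\rho\in\Q$,
\begin{equation}
\rho\,\theta^m\text{ is an algebraic integer}\iff\rho\,\kappa_m\in\Z.\label{content}
\end{equation}
Let $\nu$ be the absolute value of the norm of $\theta$. Since $\nu/\theta$ is an algebraic integer, so is $\nu^n\theta^m/\kappa_{m+n}$. By (\ref{content}),
\begin{equation}
\kappa_{m+n}\leq\nu^n\kappa_m.\label{growth}
\end{equation}

The next lemma is where interpolation is used.

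\begin{lemma}
\label{gap}If $y\in R\cap U_m$ and $\|y\|_m<1/\kappa_m$, then $y\in U_m'$.
\end{lemma}

\begin{proof}
If $q\in P$ has degree $me$, then $\chi_m(q)\theta^m=(q/g^m)(v)$ is an algebraic integer, by Lemma \ref{leading}(a). So $\chi_m(q)\geq1/\kappa_m$, by (\ref{content}).

Clearing denominators in a representation of $y$, we get $\ell y=a-b$ with $\ell\geq1$, $a,b\in P_{me}$ and $\chi_m(a)+\chi_m(b)<\ell/\kappa_m$. Since $\ell(y+b)=a+(\ell-1)b\in P$, unperforation gives $u=y+b\in P$, and $u$ has degree at most $me$.

Apply Theorem \ref{flat}(c) to the relation $\ell u+b=\ell b+a$. We obtain $e_j\in P$ and expressions
\[
u=\sum_ju_je_j,\qquad a=\sum_ja_je_j,\qquad b=\sum_jb_je_j
\]
with coefficients in $\N$, such that $\ell(u_j-b_j)=a_j-b_j$ for all $j$. By Lemma \ref{place}(a), every $e_j$ that occurs has degree at most $me$. If its degree is exactly $me$, then
\[
\ell\,|u_j-b_j|/\kappa_m\leq(a_j+b_j)\chi_m(e_j)\leq\chi_m(a)+\chi_m(b)<\ell/\kappa_m,
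\]
and so $u_j=b_j$. Hence $y=\sum_j(u_j-b_j)e_j$ involves only those $e_j$ that have smaller degree.
\end{proof}

We next find an element that is non-zero modulo $I$ and is annihilated, modulo $I$, by the relevant functions vanishing at $v$.

\begin{lemma}
\label{socle}There is a $z\in\mm\setminus I$ such that $zw/T^m\in I$ for all $m\geq0$ and all $w\in L_m$.
\end{lemma}

\begin{proof}
Let $B$ be the integral closure of $\Q[1/T]$ in $F$, and let $D$ be the ring generated by $B$ and $\OO$. Then $B\subseteq D\subseteq\OO_v$. As an overring of the Dedekind domain $B$, the ring $D$ is a Dedekind domain. Let $\mathfrak{n}$ be its non-zero prime ideal of elements vanishing at $v$. For $w\in L_m$, the function $w/T^m$ has poles only at zeros of $T$ and vanishes at $v$. So it lies in $B\cap\mathfrak{n}$.

The set $J=\{a\in F:aB\subseteq I\}$ is an ideal of $D$ contained in $I$. It is non-zero, because $B$ is a finite module over $\Q[1/T]\subseteq\OO$ and $F$ is the field of fractions of $\OO$. Choose $z_0\in\mathfrak{n}^{-1}J\setminus J$, and then $b\in B$ such that $z=z_0b\notin I$. We have $z\mathfrak{n}\subseteq bJ\subseteq I$.

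Write $I=t\OO$. As $t\in\mathfrak{n}$, we get $zt\in t\OO$, and so $z\in\OO$. If $z$ were a unit of $\OO$, then $\mm\subseteq\mathfrak{n}\subseteq I$, contrary to Lemma \ref{local}(a). Thus $z\in\mm$.
\end{proof}

\begin{lemma}
\label{small}There are $n\geq1$, $f\in R\cap U_n$ and a constant $K$ such that, for all large $m$,

(a) $fT^m\notin U_{n+m}'$;

(b) $fL_m\subseteq U_{n+m}'$;

(c) $\|fT^m\|_{n+m}\leq K/m$.
\end{lemma}

\begin{proof}
Comparing divisors gives $L_m\cap TL_m=TL_{m-1}$ and $L_m+TL_m\subseteq L_{m+1}$. By the Riemann--Roch theorem, $\dim_\Q L_m$ is an affine function of $m$ for large $m$. So there is an $m_0$ such that
\begin{equation}
L_{m+1}=L_m+TL_m\qquad\text{for all }m\geq m_0.\label{pencil}
\end{equation}

Let $z$ be as in Lemma \ref{socle}. By Lemma \ref{local}, we can write
\[
z=\sum_jb_j(T_j/T-1)+\iota,\qquad b_j\in\OO,\quad\iota\in I,
\]
and there is an $h\geq2$ with $\mm^h\subseteq I$. Taking a product of finitely many denominators, we find a denominator $q_0$ of degree $n_0e$, with $n_0\geq1$, such that $q_0b_j\in U_{n_0}$ for all $j$ and
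\[
q_0\iota,\qquad q_0(T_j/T-1)^h,\qquad q_0zw/T^{m_0}
\]
lie in $U_{n_0}'$ for all $j$ and all $w\in L_{m_0}$. Here we use that $L_{m_0}$ is finite-dimensional.

Put $n=2n_0+1$, $q=q_0^2T$, $f=qz$ and $a_j=q_0^2b_j\in U_{n-1}$. Then
\begin{equation}
f\equiv\sum_ja_j(T_j-T)\pmod{U_n'},\qquad a_j(T_j-T)^h\in U_{n-1+h}'.\label{nil}
\end{equation}
In particular $f\in U_n$. Replacing $q_0$ by an integer multiple, we may assume that $f\in R$.

(a) Otherwise $z=fT^m/(qT^m)$ would lie in $I$.

(b) For $w\in L_{m_0}$, we have $fw=(q_0zw/T^{m_0})\,q_0T^{m_0+1}\in U_{n+m_0}'$. Now use (\ref{pencil}) and induction on $m$.

(c) Let $m\geq h$ and $\ell=\lfloor m/h\rfloor$. In $\Q[X]$, put
\[
\Phi(X)=\sum_{i=1}^{h-1}\binom{1/\ell}{i}(X^\ell-1)^i.
\]
Since $X=(1+(X^\ell-1))^{1/\ell}$ as a power series in $X-1$, we have
\[
X-1=\Phi(X)+(X-1)^h\Psi(X)
\]
for a polynomial $\Psi$. The degree of $\Phi$ is at most $m$, and that of $\Psi$ is at most $m+1-h$. Each binomial coefficient above has absolute value at most $1/\ell$. So the absolute values of the coefficients of $\Phi$ have sum at most $2^h/\ell$.

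Substitute $X=T_j/T$ and multiply by $a_jT^{m+1}$. By (\ref{nil}), the term involving $\Psi$ lies in $U_{n+m}'$. The term involving $\Phi$ is $a_j$ times a linear combination of the monomials $T_j^iT^{m+1-i}$, each of which has seminorm at most $1$. Hence
\[
\|a_j(T_j-T)T^m\|_{n+m}\leq\|a_j\|_{n-1}\,2^h/\ell.
\]
Summing over $j$ and using the first part of (\ref{nil}) gives (c).
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{main}Let $R$ be a normal domain that is finite over $\Z[x]$, with field of fractions $F$. Suppose that its places at infinity are disjoint. Then the following are equivalent:

(a) $R$ has a flat model;

(b) $F$ is formally real, or the residue field of some place at infinity contains a formally real subfield other than $\Q$.
\end{theorem}

\begin{proof}
(b) $\Rightarrow$ (a). This follows from Propositions \ref{real}(a) and \ref{curves}(a).

(a) $\Rightarrow$ (b). Suppose that $R$ has a flat model and that (b) fails. Then the assumptions of this section hold. Let $n$, $f$ and $K$ be as in Lemma \ref{small}, and let $m$ be large.

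By Lemma \ref{leading}(b), there is an $f_m\in R$ with $(f_m/g^m)(v)=c_0\theta^m/\kappa_m$, whose pole orders at the other places at infinity are bounded independently of $m$. Then $(f_m/T^m)(v)=c_0/\kappa_m$. Since $T$ has a pole at every place at infinity,
\[
f_m-(c_0/\kappa_m)T^m\in L_m.
\]
Put $y=ff_m\in R$. By Lemma \ref{small}(b), $y\in U_{n+m}$ and
\begin{equation}
y\equiv(c_0/\kappa_m)fT^m\pmod{U_{n+m}'}.\label{last}
\end{equation}
If $m>c_0K\nu^n$, then Lemma \ref{small}(c) and (\ref{growth}) give
\[
\|y\|_{n+m}\leq\frac{c_0K}{m\kappa_m}<\frac{1}{\nu^n\kappa_m}\leq\frac{1}{\kappa_{n+m}}.
\]
By Lemma \ref{gap}, $y\in U_{n+m}'$. Then (\ref{last}) shows that $fT^m\in U_{n+m}'$, contradicting Lemma \ref{small}(a).
\end{proof}

As an application, we obtain a complete answer for polynomial rings over rings of integers.

\begin{corollary}
\label{poly}Let $A$ be the ring of integers of a number field $k$, and let $d\geq0$. Then $A[x_1,\dots,x_d]$ has a flat model if and only if one of the following holds:

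(a) $k$ has a real embedding;

(b) $d=1$ and some subfield of $k$ other than $\Q$ has a real embedding;

(c) $d\geq2$.
\end{corollary}

\begin{proof}
For $d\neq1$, use Corollary \ref{normal}. The ring $A[x_1]$ is normal and finite over $\Z[x_1]$. It has a single place at infinity, with residue field $k$, and $k(x_1)$ is formally real exactly when $k$ is. So Theorem \ref{main} applies.
\end{proof}

\section{Examples}

The examples below illustrate the preceding results and show where they stop.

\begin{example}
\upshape Consider $R=\Z[i][x]$. It has the following properties.

(a) $R$ has no flat model, by Corollary \ref{poly}.

(b) For every prime $p$, the ring $R[1/p]$ has a flat model, by Theorem \ref{invertible}. Since $\mathrm{Spec}\,\Z[1/2]$ and $\mathrm{Spec}\,\Z[1/3]$ cover $\mathrm{Spec}\,\Z$, the existence of a flat model is not a local property over $\mathrm{Spec}\,\Z$.

(c) The polynomial ring $R[y]$ has a flat model, by Theorem \ref{two}.

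(d) Let $\zeta$ be a primitive eighth root of unity. The finite free $R$-algebra $\Z[\zeta][x]$ has a flat model, because $\sqrt2\in\Q(\zeta)$. None of the rings in (a)--(d) has a real point.
\end{example}

The obstruction also occurs for geometrically irreducible curves.

\begin{example}
\upshape Let $R=\Z[x,y]/(x^2+y^2+1)$. It is finite over $\Z[x]$ and smooth over $\Z[1/2]$. Its only height one prime over $2$ is $(2,x+y+1)$. In $R$ we have
\[
(x+y+1)^2=2(xy+x+y),
\]
and $xy+x+y$ is not in this prime. So the localization at this prime is a discrete valuation ring, and the hypersurface $R$ is normal.

The field of fractions is not formally real. There is one place at infinity, with residue field $\Q(i)$. By Theorem \ref{main}, $R$ has no flat model.

In contrast, the curve $\Z[x,y]/(x^4+y^4+1)$ has a flat model, by Proposition \ref{curves}(a), since its residue field at infinity contains $\sqrt2$. The surface $\Z[x,y,z]/(x^2+y^2+z^2+1)$ has one by Theorem \ref{two}.
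\end{example}

Our last example concerns curves with several places at infinity.

\begin{example}
\label{open}\upshape (a) The normal domain $\Z[i][y,1/y]$ is finite over $\Z[x]$ with $x=y+1/y$. The element $\varepsilon=y^2/(1+y^2)$ satisfies $\varepsilon^2-\varepsilon+s^2=0$, so it lies in $C$. It takes the values $0$ and $1$ at the two places at infinity, which are therefore disjoint. Both residue fields are $\Q(i)$. By Theorem \ref{main}, this ring has no flat model.

(b) The ring $\Z[i][y,1/y,1/(y-2)]$ has a flat model, by Proposition \ref{curves}(b), because $1/(y-2)$ takes the value $-1/2$ at $y=0$. All its residue fields at infinity are again $\Q(i)$. So the criterion of Theorem \ref{main} does not extend to all arithmetic curves.

(c) For the ring $\Z[i][y,1/y,1/(y-2-i)]$, the places $y=0$ and $y=2+i$ meet over only one of the two primes of $\Z[i]$ above $5$. Neither Proposition \ref{curves} nor Theorem \ref{main} applies, and we do not know whether this ring has a flat model.
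\end{example}

\end{document}
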